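\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Field}{\mathbb F}
\newcommand{\M}{\mathsf M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Real Sumsets: An Optimal Algorithm and a Deterministic One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fischer [SODA'25] showed that the sumset $A+B=\{a+b: a\in A, b\in B\}$ of two sets of real numbers can be computed by a Las Vegas algorithm in time $t\log^{O(1)}t$, where $t=|A+B|$. We strengthen this theorem in two ways, in the same real RAM model:
\begin{itemize}
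\item \emph{Optimal time:} There is a Las Vegas algorithm with expected running time $O(t\log t)$. This matches the bound of Jin and Xu [STOC'24] for integers, and it is the best possible function of $t$ for inputs given as unordered lists.
\item \emph{No randomness:} There is a deterministic algorithm with running time $O(t\log^2t\log\log t)$.
\end{itemize}
The first algorithm learns just enough additive relations among the inputs to make linear hashing possible. The second assigns rapidly decaying weights to the pairs $(a,b)$ and reads off the sums one by one. Neither factors any polynomial. We also give a short deterministic near-linear algorithm for matching real point patterns under translation.
\end{abstract}

\section{Introduction}
Computing the sumset $A+B$ is a basic subroutine in algorithms for Subset Sum, variants of 3SUM and pattern matching. Since $t=|A+B|$ can be far smaller than $|A|\,|B|$, the goal is a running time close to $t$. For integers this problem is well understood. For real numbers the first near-linear algorithm is recent, and it leaves a natural question:
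\begin{center}
\emph{Do real sumsets really need more time, or more randomness, than integer sumsets?}
\end{center}

\paragraph{Integer Sumsets}
Let $A,B\subseteq\{0,\dots,N\}$. Cole and Hariharan~\cite{CH02} gave the first near-linear Las Vegas algorithm. Bringmann, Fischer and Nakos obtained Monte Carlo time $O(t\log t+\log^{O(1)}N)$~\cite{BFN21} and deterministic time $t\log^{O(1)}N$~\cite{BFN22}. Jin and Xu~\cite{JX24} achieved Las Vegas time $O(t\log t)$. These algorithms use hashing or scaling, and neither is available for arbitrary reals.

\paragraph{Real Sumsets}
Fischer~\cite{Fis25} computes the polynomial $\prod_{c\in A+B}(X-c)$ by Prony's method and splits it into linear factors using random subsets of $A$ and $B$ and a coprime factorization. The splitting is randomized and costs many log-factors; the bound is already $O(t\log^4t)$ before the factorization starts. To our knowledge this is the only published near-linear algorithm.

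Two later works encode reals by a random solution, modulo a prime, of a system of additive relations. Fischer and Schmidt~\cite{FS26} do this for Preprocessed 3SUM in time $\widetilde O(n^2)$. Wang, Ren and Li~\cite{WRL26} sample equal-sum pairs to obtain such a system, and sort all pair sums of two size-$n$ sets in expected time $O(n^2+t\log n)$. This is $O(t\log t)$ when $t\ge n^2/\log n$, but quadratic for small sumsets.

\subsection{Our Results}
Our main result removes all but one log-factor from Fischer's theorem, for all sizes of $A$, $B$ and $A+B$.

\begin{theorem}[Real Sumset in Optimal Time]\label{thm:main}
There is a Las Vegas algorithm that, given $A,B\subseteq\Real$, computes $A+B$ in expected time $O(t\log t)$, where $t=|A+B|$.
\end{theorem}

The last log-factor cannot be removed, even if the output may be listed in any order. This is a routine consequence of Ben-Or's theorem (Appendix~\ref{app:lower}).

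\begin{theorem}[Lower Bound]\label{thm:lower}
For every Las Vegas algorithm that computes $A+B$ from unordered lists $A,B$, and every $t\ge2$, there is an input with $|A+B|=t$ on which its expected running time is $\Omega(t\log t)$.
\end{theorem}

Our second result removes the randomness. Let $\M(k)$ be the time to multiply two real polynomials of degree $k$ exactly. We have $\M(k)=O(k\log k\log\log k)$~\cite{CK91}, and $\M(k)=O(k\log k)$ if the machine can take square roots.

\begin{theorem}[Deterministic Real Sumset]\label{thm:det}
There is a deterministic algorithm that, given $A,B\subseteq\Real$, computes $A+B$ in time $O(\M(t)\log t)$, where $t=|A+B|$.
\end{theorem}

Running the two algorithms side by side gives expected time $O(t\log t)$ together with worst-case time $O(\M(t)\log t)$. Both also return a witness pair $(a,b)$ for every sum.

\paragraph{Application: Geometric Pattern Matching}
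The Constellation problem asks for all shifts $s$ with $A+s\subseteq B$. Near-linear algorithms are known for integers, both randomized~\cite{CS98} and deterministic~\cite{Fis24}. For reals, Fischer~\cite{Fis25} gave a randomized reduction to sumsets. The power-sum computations behind Theorem~\ref{thm:det} solve the problem directly.

\begin{theorem}[Deterministic Real Constellation]\label{thm:const}
There is a deterministic algorithm that, given $A,B\subseteq\Real$, computes $\{s: A+s\subseteq B\}$ in time $O(\M(N)\log N)$, where $N=|A|+|B|$.
\end{theorem}

\subsection{The Model and the Limits of Our Results}
We use the same model as~\cite{Fis25}: exact field operations and comparisons at unit cost, with no flooring and no square roots. The algorithm of Theorem~\ref{thm:main} examines its inputs only by comparing $a+b$ with $a'+b'$. However, it performs unit-cost arithmetic on auxiliary numbers with polynomially many bits, so we claim no such bound in the word RAM.

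Theorem~\ref{thm:lower} concerns the worst case as a function of $t$. It says nothing about presorted inputs, and for $|A|=|B|=n$ and $t=\Theta(n^2)$ one can do slightly better than $t\log t$~\cite{Tur26}. Finally, we do not achieve both improvements at once. Whether deterministic time $O(t\log t)$ is possible remains open.

\subsection{Technical Overview}
Write $n=|A|\le m=|B|$ and $K=t/m$.

\paragraph{Learning Enough Relations}
As in~\cite{FS26,WRL26}, we collect equalities $a+b=a'+b'$ and use a random solution of this linear system as a fingerprint. The system partitions $A\times B$ into classes of pairs that are known to have the same sum. We do not need all equalities: once there are only $O(t)$ classes, hashing and the FFT can take over. The difficulty is to get there in time $O(t\log t)$, which may be far less than $nm$.

While there are more than $2t$ classes, a uniformly random class shares its sum with another class with probability at least $\frac12$, and this reveals a new independent equality. It matters that we sample a random \emph{class}, since the surplus classes may contain only a tiny fraction of all pairs. Each sample costs time at least $n$, so we can afford only few of them. We therefore first remove most degrees of freedom. We express $A$ through $d=O(K\log(2m/K))$ generators, and $B$ through these generators and $O(t/n)$ offsets. Existential dimension bounds of this shape are known in additive combinatorics~\cite{San10,SS16}; we give an algorithm that finds the generators within our budget. The bound on $d$ yields both $dm=O(t\log t)$, which pays for the sampling, and $d^2=O(t)$, which pays for the linear algebra.

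\paragraph{Peeling Sums Deterministically}
Give the pair $(a_i,b_j)$ the weight $\varepsilon^{im+j}$ for a tiny $\varepsilon$, and let $P$ be the monic polynomial whose roots are the sums found so far. In $\sum_{i,j}\varepsilon^{im+j}P(a_i+b_j)$ all known sums vanish, and the first pair with a new sum dominates the rest. The \emph{magnitude} of this one number thus reveals $i$ and $j$, and with them the exact value of a new sum. A discriminant tells us how small $\varepsilon$ must be, and divide-and-conquer performs all $t$ steps in near-linear time. The approach is reminiscent of Bernoulli's root-finding method with deflation~\cite{Hen74} and of Yuval's encoding of minima by exponents~\cite{Yuv76}.

\section{Preliminaries}
We write $[k]=\{0,\dots,k-1\}$, and logarithms are binary. In Sections~\ref{sec:opt} and~\ref{sec:det} we have $A=\{a_0<\dots<a_{n-1}\}$ and $B=\{b_0<\dots<b_{m-1}\}$ with $1\le n\le m$ and $m\ge 2$. As $m\le t\le nm$, sorting the input is within our time bounds.

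\paragraph{Machine Model}
The real RAM~\cite{EHM20} has words of $\Theta(\log m)$ bits, and real cells that support $+,-,\cdot,/$ and comparisons in unit time. A word can be converted into a real, but not conversely. Randomized algorithms can draw a random word in unit time. A Las Vegas algorithm never returns a wrong answer.

\paragraph{Polynomial Arithmetic}
We assume as usual that $\M(k)/k$ is nondecreasing and $\M(2k)=O(\M(k))$.

\begin{fact}[{\cite[Chapters 9--12]{GG13}}]\label{fact:poly}
Each of the following takes deterministic time $O(\M(k)\log k)$ over $\Real$: multiplying $k$ linear polynomials; expanding a sum of $k$ fractions $u_i/(1-x_iX)$ to order $k$; evaluating a degree-$k$ polynomial at $k$ points; computing the resultant of two polynomials of degree at most $k$; and computing the minimal polynomial of a linearly recurrent sequence of order at most $k$ from its first $2k$ terms.
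\end{fact}

\paragraph{Long Numbers}
A power with exponent $T^{O(1)}$ takes time $O(\log T)$ by repeated squaring. We can also read digits back into words.

\begin{lemma}[Unpacking]\label{lem:unpack}
Let $2\le Q\le T^{O(1)}$ be an integer. Suppose that a real cell holds a nonnegative integer $z$ with $T^{O(1)}$ digits in base $Q$, of which $k$ are nonzero. We can list these digits and their positions in time $O((k+1)\log T)$.
\end{lemma}
\begin{proof}
Precompute the $O(\log T)$ relevant powers $Q^{2^j}$. While $z>0$, determine bit by bit the largest $e$ with $Q^e\le z$, along with $Q^e$. Find the leading digit by binary search, and subtract the leading term.
\end{proof}

The model has no exact roots of unity, but approximate ones will do. We prove the following standard statement in Appendix~\ref{app:fft}.

\begin{lemma}[Approximate Convolution]\label{lem:fft}
Let $q,\lambda\le T^{O(1)}$. Given two vectors in $[-2^\lambda,2^\lambda]^q$, we can compute their cyclic convolution with additive error $2^{-\lambda}$ per entry in time $O(q\log q+\log^2T)$.
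\end{lemma}

\section{Real Sumset in Optimal Time}\label{sec:opt}
Fix an integer $T$ with $m\le T\le nm$, our guess for $t$, and let $K=T/m$. \emph{In this section, claims about running times and probabilities assume $T\ge t$. All other claims hold for every $T$.}

In Section~\ref{sec:gen} we reduce the degrees of freedom, in Section~\ref{sec:learn} we learn further equalities, and in Section~\ref{sec:extract} we extract and certify the sumset.

\subsection{Finding Few Generators}\label{sec:gen}
To \emph{contract} a sorted set $X$ along $z\ne0$ means to delete, simultaneously, all $x\in X$ with $x-z\in X$; we call $x-z$ the \emph{parent} of $x$. This takes time $O(|X|)$ by merging $X$ with $X+z$. After any sequence of contractions, the parent pointers form a forest whose roots are the surviving elements.

Let $X\subseteq A$ and $Y\subseteq B$ with $|X||Y|\ge2T\ge 2t$. By Cauchy--Schwarz, $a+b=a'+b'$ has at least $|X|^2|Y|^2/T$ solutions with $a,a'\in X$ and $b,b'\in Y$. Exactly $|X||Y|$ of them have $a=a'$. Hence
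\begin{equation}\label{eq:energy}
\bigl|\{(a,a',b,b')\in X^2\times Y^2: a-a'=b'-b\ne0\}\bigr|\ \ge\ \frac{|X|^2|Y|^2}{2T}.
\end{equation}
The next observation follows by summing expectations over the iterations.

\begin{observation}\label{obs:drift}
Suppose that a potential never decreases during a loop and stays in an interval of length $\ell$. If, conditioned on the past, the expected cost of each iteration is at most $C$ times the expected increase of the potential, then the expected total cost is at most $C\ell$.
\end{observation}

An \emph{additive program} is a straight-line program that uses only additions, subtractions and the constant $0$.

\begin{lemma}[Generators for $A$]\label{lem:gen}
In expected time $O(T\log T)$ we can compute an additive program of length $O(m)$ with $d\le19K\log(2m/K)$ inputs that, on some input $g\in\Real^d$, outputs the elements of $A$.
\end{lemma}
\begin{proof}
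We maintain a set $X$, initially $A$, and a forest $G$ on the vertex set $B$, initially without edges. The endpoints of every edge will differ by a generator. Each vertex stores the name of its tree. While $x:=|X|>2K$, we perform a growth move with probability $x/(2m)$, and a contraction move otherwise:
\begin{itemize}
\item \emph{Growth.} Draw $a,a'\in X$ uniformly and independently, and let $z=a-a'$. List the pairs $(b,b+z)\in B^2$ whose entries lie in different trees. Call them \emph{crossing}, and let $\chi$ be their number. If $\chi\ge m/(8K)$, \emph{commit}: declare $z$ a generator, and insert the crossing pairs into $G$, skipping those that close a cycle.
\item \emph{Contraction.} Draw $b,b'\in B$ uniformly and independently. If they are distinct and lie in the same tree, contract $X$ along $b'-b$.
\end{itemize}
At the end we also declare the at most $2K$ survivors in $X$ to be generators.

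\emph{The program.} Root the trees of the final forest $G$. For each $b$, compute the difference $o(b)$ between $b$ and its root, by adding or subtracting one generator per edge. If $a$ was deleted with parent $a'$ in a contraction along $b'-b$, then $a=a'+o(b')-o(b)$. So we obtain all of $A$ in $O(m)$ operations.

\emph{Running time.} A growth move takes time $O(m)$, using one merge and one graph search. Thus an iteration takes expected time $O(x)$. Consider the potential
\[
\Psi=\frac1m\sum_{b\in B}\log|\text{tree of }b|\;-\;\log|X|\ \in\ [-\log m,\log m].
\]
Apply~\eqref{eq:energy} to $X$ and $B$. Suppose first that at least $x^2m^2/(4T)$ of these quadruples have $b,b'$ in the same tree. Then a contraction move deletes at least $x^2/(4T)$ elements in expectation. Deleting $k$ elements raises $\Psi$ by at least $k/x$, and the move has probability at least $\frac12$. So $\Psi$ grows by at least $x/(8T)$ in expectation.

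Otherwise at least $x^2m^2/(4T)$ quadruples have $b,b'$ in different trees. Then a growth move has $\mathbb E[\chi]\ge m/(4K)$, and the outcomes in which we commit contribute at least $m/(8K)$ to this expectation. In each crossing pair choose an entry whose tree is at most as large as that of the other entry. A commit at least doubles the tree size of every chosen element. Each element lies in at most two crossing pairs, so at least $\chi/2$ elements are chosen. Thus $\Psi$ grows in expectation by at least $\frac{x}{2m}\cdot\frac1{16K}=x/(32T)$. By Observation~\ref{obs:drift}, the expected total time is $O(T\log m)$.

\emph{Number of generators.} Call a tree \emph{large} if it has at least $m/K$ vertices, and \emph{small} otherwise. If the loop is entered, then $m>2K$ and all trees are initially small. Insert the edges one at a time. At most $K$ insertions create a large tree out of two small ones, because the vertex sets involved are disjoint. Hence at most $K$ insertions join two large trees, and at most $K$ commits have a crossing pair between two large trees.

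In every other commit, at least $m/(16K)$ elements of small trees double their tree size. This happens at most $\log(2m/K)$ times to each element, so there are at most $16K\log(2m/K)$ such commits. Altogether $d\le K+16K\log(2m/K)+2K$.
\end{proof}

Since $\log(2y)\le2\sqrt y$ for $y\ge1$, we have
\begin{equation}\label{eq:d}
d=O(\sqrt T)\le O(m)\qquad\text{and}\qquad dm=O(T\log T).
\end{equation}
Let $\alpha(a)\in\Int^d$ be the coefficient vector of the linear form that the program computes for $a$. Then $\ip{\alpha(a)}{g}=a$, and the entries of $\alpha(a)$ are bounded by $2^{O(m)}$ in absolute value. We never store all these vectors explicitly.

A \emph{relation forest} is a forest on $B$ in which each edge $\{b,b'\}$ is labeled with elements $a,a'\in A$ satisfying $a+b=a'+b'$.

\begin{lemma}[Offsets for $B$]\label{lem:forest}
In expected time $O(T\log T)$ we can compute a relation forest with at most $2T/n$ trees.
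\end{lemma}
\begin{proof}
Start with $Y=B$. While $y:=|Y|>2T/n$, draw $a,a'\in A$ uniformly and independently, and if $a\ne a'$ contract $Y$ along $a'-a$. Each deleted $b$ and its parent $b'$ satisfy $a+b=a'+b'$, so the parent pointers form a relation forest. An iteration costs $O(y)$ and, by~\eqref{eq:energy}, deletes at least $y^2/(2T)$ elements in expectation. Apply Observation~\ref{obs:drift} to the potential $-\log|Y|$.
\end{proof}

\subsection{Learning the Remaining Equalities}\label{sec:learn}
Let $F$ be a relation forest with a root in each tree. Define $\beta(b)\in\Int^d$ by $\beta(b)=0$ at the roots and $\alpha(a)+\beta(b)=\alpha(a')+\beta(b')$ along each labeled edge. Then $\ip{\beta(b)}g$ is the difference between $b$ and its root. Call two pairs $\pi=(a,b)$ and $\pi'=(a',b')$ \emph{comparable} if $b$ and $b'$ lie in the same tree. In this case let
\[
\rho(\pi,\pi')=\alpha(a)+\beta(b)-\alpha(a')-\beta(b'),\qquad\text{so that}\qquad\ip{\rho(\pi,\pi')}{g}=(a+b)-(a'+b').
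\]
This vector has entries bounded by $2^{O(m)}$. It does not change if we add edges or choose other roots.

A \emph{state} consists of a relation forest $F$ and a matrix $R$ with linearly independent rows, each of the form $\rho(\pi,\pi')$ for two stored comparable pairs with equal sums. Thus $Rg=0$, and $R$ has at most $d$ rows. Two pairs are \emph{equivalent} if they are comparable and $\rho(\pi,\pi')$ lies in the rational row space of $R$. This is an equivalence relation on $A\times B$, and we call its equivalence classes simply \emph{classes}. Equivalent pairs have equal sums. In particular, a class contains at most one pair with any given first entry.

\begin{observation}\label{obs:eval}
Over $\Real$ or a prime field $\Field_p$ with $p\le T^{O(1)}$, time $O(m)$ suffices to compute all values $\ip{\alpha(a)}w$ and $\ip{\beta(b)}w$ for a given $w$, a product $Rw$ or $R^{\top}y$, or a single vector $\rho(\pi,\pi')$.
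\end{observation}
\begin{proof}
Run the program of Lemma~\ref{lem:gen} on $w$ and traverse $F$. This is an additive program of length $O(m)$, and $O(d)$ further operations give $Rw$. The vectors $R^\top y$ and $\rho$ are the gradients of the linear forms $\ip y{Rw}$ and $\ip\rho w$ in $w$. They are obtained by running the program in reverse~\cite{BS83}.
\end{proof}

\paragraph{The Ideal Process}
Start from the forest of Lemma~\ref{lem:forest} and the empty matrix. Let $r=d+\lceil 2T/n\rceil$, and repeat the following step $200r$ times:
\begin{enumerate}
\item Draw $\pi=(a,b)\in A\times B$ uniformly. Draw elements $a'\in A$ uniformly until the class of $\pi$ contains a pair with first entry $a'$. If this $a'$ equals $a$, accept $\pi$; otherwise restart this item.
\item List all pairs whose sum is $a+b$.
\item If some listed pair is not equivalent to $\pi$, let $\pi'=(a',b')$ be the first one and \emph{update} the state: if $\pi,\pi'$ are comparable, append $\rho(\pi,\pi')$ to $R$; otherwise add the edge $\{b,b'\}$, labeled with $a,a'$, to $F$.
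\end{enumerate}
Item~1 is the coverage sampling of Karp, Luby and Madras~\cite{KLM89}. The progress argument below is of a familiar kind; compare~\cite{Cla95,FS26,WRL26}.

\begin{lemma}[Few Classes]\label{lem:ideal}
Item~1 accepts a pair from a uniformly random class, after $O(n)$ draws in expectation. With probability at least $0.99$, the final state has at most $2T$ classes.
\end{lemma}
\begin{proof}
Let $\tau$ be the current number of classes. One trial of item~1 picks a given class of size $k$ with probability $k/(nm)$. It then makes $n/k$ draws in expectation and accepts with probability $1/k$. So each class is accepted with probability $1/(nm)$, and a trial makes $\tau/m$ draws in expectation. The expected number of trials is $nm/\tau$, and the first claim follows from Wald's identity.

Updates only coarsen the partition, and there are at most $r$ of them in total. At most $t$ classes do not share their sum with another class. So whenever $\tau>2T$, the step performs an update with probability at least $\frac12$. The expected number of steps that start with $\tau>2T$ is therefore at most $2r$. By Markov's inequality, all $200r$ steps do so with probability at most $0.01$.
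\end{proof}

\paragraph{Implementation by Fingerprints}
We test equivalence with a random kernel vector modulo a prime, following~\cite{FS26,WRL26}. As our matrix grows adaptively, we need a dynamic data structure.

\begin{lemma}[Dynamic Kernel]\label{lem:kernel}
Let $p\le T^{O(1)}$ be prime. We can maintain an initially empty matrix $R$ over $\Field_p$ with $d$ columns under the following operations, each in expected time $O(d\log T)$: append a row outside the current row space, and draw a uniformly random vector from $\ker R$.
\end{lemma}
\begin{proof}
We maintain $P=I-UV^\top$ with image $\ker R$, where $U$ and $V$ have one column for each row of $R$. To sample, return $Py$ for a uniformly random $y\in\Field_p^d$. To append $\rho$, compute $v=P^\top\rho$, which is nonzero as $\rho$ is not orthogonal to $\ker R$. Choose $j$ with $v_j\ne0$, let $u=Pe_j/v_j$, and append $u$ to $U$ and $v$ to $V$. The new matrix $P'=P-uv^\top$ satisfies $RP'=0$ and $\rho^\top P'=v^\top-v^\top=0$. Moreover, $P'y=Py$ whenever $\rho^\top Py=0$. So the image of $P'$ is exactly the new kernel.

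It remains to multiply vectors by $U$, $V$ and their transposes. Represent field elements by integers in $[p]$, and let $Q=dp^2$. Store each row and each column $(z_i)_i$ of $U$ and $V$ as the single number $\sum_iz_iQ^i$. Appending a column takes $O(d)$ operations. A matrix-vector product is a combination of at most $d$ of these numbers with coefficients in $[p]$, and no carries occur. We unpack it by Lemma~\ref{lem:unpack} and reduce its digits modulo $p$.
\end{proof}

Regard $A$ and $B$ as disjoint sets of labels. A function $f:A\sqcup B\to[p]$ is \emph{faithful} for a state if comparable pairs $(a,b)$ and $(a',b')$ are equivalent exactly when $f(a)+f(b)\equiv f(a')+f(b')\pmod p$.

\begin{lemma}[Learning]\label{lem:learn}
There is an algorithm whose output, if it terminates, is a state, a prime $p\le T^{O(1)}$ and a function $f:A\sqcup B\to[p]$. With probability at least $0.97$ it terminates in time $O(T\log T)$, the state has at most $2T$ classes, and $f$ is faithful.
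\end{lemma}
\begin{proof}
Let $p$ be a uniformly random prime in $[T^\gamma,2T^\gamma]$, for a large constant $\gamma$. It can be found in expected time $\log^{O(1)}T$~\cite{AKS04}. Keep $R\bmod p$ in the data structure of Lemma~\ref{lem:kernel}. Initially, and whenever $R$ changes, draw a fresh $w\in\ker(R\bmod p)$. We maintain
\[
f(a)=\ip{\alpha(a)}w\bmod p,\qquad f(b)=\ip{\beta(b)}w\bmod p,
\]
and a hash table that stores each $b$ under the key $(\text{tree of }b,f(b))$. Now run the ideal process, answering all equivalence questions as if $f$ were faithful. Then each draw of $a'$ in item~1 needs one table lookup, and each test in item~3 takes constant time. A row $\rho$ is appended only if $\ip\rho w\not\equiv0\pmod p$. So the rows of $R$ stay independent modulo $p$, and hence over the rationals. Item~2 compares actual sums. Thus we always hold a valid state.

\emph{Faithfulness.} Fix the random choices of the ideal process. They are independent of $p$ and of the vectors $w$. Consider any state of this ideal run, and any two comparable but inequivalent pairs. The matrix $R$ with their vector $\rho$ appended has full row rank; choose one of its nonzero maximal minors. In total we choose $T^{O(1)}$ integers of absolute value at most $2^{T^{O(1)}}$, with exponents independent of $\gamma$. For large $\gamma$, with probability at least $0.995$ the prime $p$ divides none of them.

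Suppose so. Then each such $\rho$ lies outside the row space of $R$ modulo $p$, and $\ip\rho w\equiv0$ has probability $1/p$. Also, every matrix $R$ of the run has full row rank modulo $p$. Therefore an integer vector in its rational row space is in its row space modulo $p$, and is orthogonal to $w$. By a union bound, with probability at least $0.99$ overall, $f$ is faithful in every state of the ideal run. In this event our algorithm performs exactly the ideal run.

\emph{Running time.} We bound the expected cost of performing the ideal run in this way. Table operations take expected constant time with an independent universal hash function. Item~2 takes time $O(\min\{m,n\log m\})$, by merging or by $n$ binary searches. Together with Lemma~\ref{lem:ideal} and~\eqref{eq:d}, all steps except for the updates cost
\[
O\bigl((d+T/n)\min\{m,n\log m\}\bigr)=O(dm+T\log m)=O(T\log T).
\]
To append a row, we compute $\rho\bmod p$, update the kernel, draw $w$, and rebuild $f$ and the table. By Observation~\ref{obs:eval} and Lemma~\ref{lem:kernel} this costs $O(m+d\log T)$. It happens at most $d$ times, for a total of $O(T\log T)$ by~\eqref{eq:d}. To add an edge, we keep the root of the larger tree. On the smaller tree, $f$ changes by an additive constant, and we reinsert only its vertices into the table. Each vertex is reinserted at most $\log m$ times in this way.

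Markov's inequality bounds the cost by $O(T\log T)$ with probability at least $0.99$. A union bound with Lemma~\ref{lem:ideal} completes the proof.
\end{proof}

\subsection{Extracting and Certifying the Sumset}\label{sec:extract}
Fix the output of Lemma~\ref{lem:learn}. Let $D=\lceil\sqrt T\rceil$ and number the trees by elements of $[m]$. We define \emph{keys} $\kappa:A\sqcup B\to[D]^c$ for a constant $c$. The key $\kappa(b)$ consists of the two base-$D$ digits of its tree number, followed by the base-$D$ digits of $f(b)$. The key $\kappa(a)$ consists of two zeros, followed by the digits of $f(a)$. A \emph{bucket} is a nonempty set of the form $\{(a,b):\kappa(a)+\kappa(b)=s\}$, where keys are added coordinatewise. We name it by its key sum $s$.

Pairs in the same bucket are always comparable and have the same value $f(a)+f(b)$. If $f$ is faithful, each bucket therefore lies in one class. Moreover, each class then contains at most $2^{c+1}$ buckets: the integer $f(a)+f(b)$ takes at most two values on the class, and this value together with the carry bits of the addition determines the key sum. So if Lemma~\ref{lem:learn} succeeds, there are $O(T)$ buckets.

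The next lemma uses the hash-and-subtract scheme that is standard for sparse convolution (see e.g.~\cite{BFN21}).

\begin{lemma}[Bucket Sums]\label{lem:bucket}
Let $\lambda\le T^{O(1)}$, and let $u:A\to\Real$ and $v:B\to\Real$ be weights of absolute value at most $2^\lambda$. There is a Las Vegas algorithm that lists the buckets and, for each bucket $s$, computes $W(s)=\sum_{\kappa(a)+\kappa(b)=s}u(a)v(b)$ with additive error at most $2^{-\lambda}$. If there are $O(T)$ buckets, its expected time is $O(T\log T)$.
\end{lemma}
\begin{proof}
Let $\iota(s)$ be the integer with digit vector $s$ in base $2D$, and let $Q=nm+1$. The nonzero base-$Q$ digits of $(\sum_aQ^{\iota(\kappa(a))})(\sum_bQ^{\iota(\kappa(b))})$ are exactly at the positions $\iota(s)$ of the buckets. So Lemma~\ref{lem:unpack} yields the set $\mathcal S$ of all buckets.

We now \emph{settle} the buckets in rounds. Let $\mathcal S'$ be the set of unsettled buckets, let $Z=\max\{4|\mathcal S'|,2D\}$, and take a prime $q\in[Z,2Z]$ from a precomputed sieve. Draw $\sigma\in\Field_q^c$ uniformly and let $\varphi(s)=\ip\sigma s\bmod q$. As $q\ge2D$, two distinct buckets collide under $\varphi$ with probability $1/q$. Hence each bucket in $\mathcal S'$ collides with another one in $\mathcal S'$ with probability at most $\frac14$. With probability at least $\frac12$, at least half of $\mathcal S'$ is free of such collisions. We redraw $\sigma$ until this holds.

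Form the vectors $\bar u_j=\sum_{\varphi(\kappa(a))=j}u(a)$ and $\bar v_j=\sum_{\varphi(\kappa(b))=j}v(b)$ for $j\in[q]$. Since $\varphi$ is linear, entry $j$ of their cyclic convolution equals $\sum_{s\in\mathcal S:\varphi(s)=j}W(s)$. Compute this convolution with error $\eta$ by Lemma~\ref{lem:fft}, and subtract the estimates of the previously settled buckets. This gives estimates for the collision-free buckets in $\mathcal S'$, which we declare settled.

If the earlier estimates have error at most $E$, the new ones have error at most $\eta+|\mathcal S|E$. There are at most $\log|\mathcal S|+1$ rounds and $|\mathcal S|\le T^2$, so $\eta=2^{-\lambda-O(\log^2T)}$ suffices. For $|\mathcal S|=O(T)$, a round takes expected time $O(T+q\log q)$. The values of $q$ decrease geometrically until they reach $O(\sqrt T)$, so the total is $O(T\log T)$.
\end{proof}

The fingerprint might be unfaithful, so we must verify that each bucket has only one sum. Approximate arithmetic cannot check this on the inputs themselves, because distinct sums may be arbitrarily close. We check it on a rational substitute that has a guaranteed gap.

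\begin{lemma}[Certificate]\label{lem:cert}
Given a state, in deterministic time $O(T\log T)$ we can compute $\lambda\le T^{O(1)}$ and $h:A\sqcup B\to[-2^\lambda,2^\lambda]$ with the following property. For comparable pairs $(a,b)$ and $(a',b')$, the number $h(a)+h(b)-h(a')-h(b')$ is zero if they are equivalent, and has absolute value at least $2^{-\lambda}$ otherwise.
\end{lemma}
\begin{proof}
Let $\Pi=I-R^\top(RR^\top)^{-1}R$ be the orthogonal projection onto $\ker R$, and let $\Delta=\det(RR^\top)$. (If $R$ is empty, let $\Pi=I$ and $\Delta=1$.) Then $\Delta$ is a positive integer and $\Delta\Pi$ is an integer matrix. The a priori bounds on $\alpha$ and $\beta$ give a power of two $Q=2^{T^{O(1)}}$ that exceeds $\Delta$ and exceeds $2\Delta\|\rho\|_2$ for every $\rho=\rho(\pi,\pi')$. Define
\[
y=(1,Q,\dots,Q^{d-1})^\top,\qquad w=\Pi y,\qquad h(a)=\ip{\alpha(a)}w,\qquad h(b)=\ip{\beta(b)}w.
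\]
The number in the statement equals $\ip\rho w=\ip{\Pi\rho}y=\frac1\Delta\sum_i(\Delta\Pi\rho)_iQ^i$. For equivalent pairs we have $\Pi\rho=0$. Otherwise $\Delta\Pi\rho$ is a nonzero integer vector with entries of absolute value below $Q/2$. Then the sum is a nonzero integer, and $|\ip\rho w|\ge1/Q$. As $\|w\|_2\le\|y\|_2$, the values of $h$ are bounded by $2^{T^{O(1)}}$.

To compute $w$, solve the positive definite system $RR^\top x=Ry$ and set $w=y-R^\top x$. In exact arithmetic, the conjugate gradient method solves a positive definite system of order $k$ in at most $k$ iterations, each consisting of one matrix-vector product and $O(k)$ field operations~\cite{HS52}. Here $k\le d$. By Observation~\ref{obs:eval} and~\eqref{eq:d}, the time is $O(dm)=O(T\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An \emph{attempt} with guess $T$ first runs Lemmas~\ref{lem:gen}, \ref{lem:forest}, \ref{lem:learn} and~\ref{lem:cert}, and then continues as follows.

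\emph{Verification.} We use the variance test of~\cite{BFN22}. For a bucket, let $\mu_j$ be the sum of $(h(a)+h(b))^j$ over its pairs. Then $\mu_0\mu_2-\mu_1^2$ is the sum of $(h(a)+h(b)-h(a')-h(b'))^2$ over all two-element subsets $\{(a,b),(a',b')\}$ of the bucket. By Lemma~\ref{lem:cert}, it is zero if the bucket lies in one class, and at least $2^{-2\lambda}$ otherwise. After expanding the powers, a constant number of calls to Lemma~\ref{lem:bucket} approximate $\mu_0,\mu_1,\mu_2$ for all buckets. Since $|\mu_j|\le2^{T^{O(1)}}$, a precision of $2^{-T^{O(1)}}$ distinguishes the two cases. The attempt fails unless every bucket lies in one class.

\emph{Witnesses.} Now all pairs in a bucket have the same sum, and so they have distinct first entries. Call Lemma~\ref{lem:bucket} with $u(a_i)=4^i$ and $v\equiv1$. If $i$ is the largest index for which $a_i$ occurs in the bucket $s$, then $4^i\le W(s)<\frac43\cdot4^i$. An estimate with error $\frac14$ lies strictly between $\frac12\cdot4^i$ and $2\cdot4^i$, so we find $i$ by binary search in a table of powers. A binary search in the sorted keys of $B$ then yields some $b$ with $\kappa(b)=s-\kappa(a_i)$. The pair $(a_i,b)$ lies in the bucket $s$. We sort these pairs by their sums, remove duplicates, and output the sums.

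Every pair lies in some bucket, so an attempt that does not fail outputs exactly $A+B$, whatever the value of $T$. We abort an attempt after $CT\log T$ steps, for a large constant $C$. If $T\ge t$, then Lemma~\ref{lem:learn} and Markov's inequality for the other subroutines show that the attempt succeeds with probability at least $0.9$.

Finally, run attempts with $T=\min\{2^jm,nm\}$ for $j=0,1,2,\dots$ until one succeeds. The first guess with $T\ge t$ satisfies $T\le2t$, and the attempts up to this point cost $O(t\log t)$ in total. From then on, each attempt fails with probability at most $0.1$, and the time limit grows by a factor of at most $4$ per attempt. The expected total time is $O(t\log t)$.
\end{proof}

\section{Real Sumset in Deterministic Near-Linear Time}\label{sec:det}
Shift both sets to have minimum $0$, and divide all elements by $\max A+\max B$. We may thus assume that $A+B\subseteq[0,1]$. The algorithm finds the indices of a witness for each sum, so the original values are easily restored.

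\subsection{Moments and the Discriminant}
The following lemma, and the computation of $\Lambda$ after it, are due to Fischer~\cite{Fis25}. We include short proofs.

\begin{lemma}[Moments]\label{lem:moments}
Given weights $u:A\to\Real$ and $v:B\to\Real$ and an integer $k\ge m$, we can compute $\mu_\ell=\sum_{a,b}u(a)v(b)(a+b)^\ell$ for all $0\le\ell\le k$ in time $O(\M(k)\log k)$.
\end{lemma}
\begin{proof}
The power sums $p_i=\sum_au(a)a^i$ are the coefficients of $\sum_au(a)/(1-aX)$, so Fact~\ref{fact:poly} computes them. The same holds for $p'_j=\sum_bv(b)b^j$. By the binomial theorem, $\mu_\ell/\ell!=\sum_{i+j=\ell}(p_i/i!)(p'_j/j!)$, which is one polynomial product.
\end{proof}

\begin{lemma}[Discriminant]\label{lem:disc}
In time $O(\M(t)\log t)$ we can compute $t$ and $\delta=\prod|c-c'|$, where the product ranges over all ordered pairs of distinct $c,c'\in A+B$.
\end{lemma}
\begin{proof}
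Let $\Lambda=\prod_{c\in A+B}(X-c)$. With unit weights, $\mu_\ell=\sum_cr_cc^\ell$, where $r_c>0$ counts the representations of $c$. A polynomial $P$ gives a recurrence for this sequence exactly if $\sum_cr_cP(c)c^\ell=0$ for all $\ell$. As Vandermonde matrices are invertible, this means that $P$ vanishes on $A+B$. So the minimal polynomial of the sequence is $\Lambda$.

For $k=m,2m,4m,\dots$, compute $\mu_0,\dots,\mu_{2k}$ and run the minimal polynomial algorithm of Fact~\ref{fact:poly} on the first $2k$ terms. If it returns a monic $P$ of degree at most $k$, test whether $\sum_{a,b}P(a+b)^2=0$. This sum is the inner product of the coefficients of $P^2$ with the moments. The test cannot pass if $k<t$. If $k\ge t$, then $P=\Lambda$ and it passes. Thus we stop with $k\le2t$, and obtain $t=\deg\Lambda$ and $\delta=|\mathrm{Res}(\Lambda,\Lambda')|$.
\end{proof}

\subsection{Peeling by Decaying Weights}
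Note that $0<\delta\le1$, and let $\varepsilon=\delta/8$. Give the pair $(a_i,b_j)$ the \emph{rank} $im+j$. For a polynomial $P$ and a set $S\subseteq A+B$ define
\[
L(P)=\sum_{i\in[n],\,j\in[m]}\varepsilon^{im+j}P(a_i+b_j),\qquad P_S(X)=\prod_{c\in S}(X-c).
\]
We tabulate the powers $\varepsilon^{im}$ and $\varepsilon^j$, so that $\varepsilon^e$ is available in constant time for every $e\in[nm]$.

\begin{lemma}[Decoding]\label{lem:decode}
Let $S\subsetneq A+B$. Given $L(P_S)$, we can find in time $O(\log t)$ the pair of smallest rank whose sum is not in $S$.
\end{lemma}
\begin{proof}
Let $e^*$ be the rank of this pair. For $c\in(A+B)\setminus S$, the number $|P_S(c)|$ is a product of some of the factors of $\delta$, and all those factors are at most $1$. Hence $\delta\le|P_S(c)|\le1$. In $L(P_S)$ the terms of rank below $e^*$ vanish. Using $\delta=8\varepsilon$ and $\varepsilon\le\frac18$, we get
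\[
2\varepsilon^{e^*+1}<\varepsilon^{e^*}\Bigl(\delta-\frac{\varepsilon}{1-\varepsilon}\Bigr)\le|L(P_S)|\le\frac{\varepsilon^{e^*}}{1-\varepsilon}<2\varepsilon^{e^*}.
\]
So $e^*$ is the largest $e\in[nm]$ with $|L(P_S)|\le2\varepsilon^e$, and binary search finds it.
\end{proof}

The recursion below is a transposed conversion between the monomial and Newton bases (see~\cite{BS05}), except that the nodes are discovered as it runs.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We describe a recursive procedure with the following specification. It receives $\nu_\ell=L(X^\ell P_S)$ for $\ell\in[k]$, where $S\subseteq A+B$ and $1\le k\le t-|S|$. It returns a set $S'\subseteq(A+B)\setminus S$ of size $k$, with witnesses, and the polynomial $P_{S'}$. It does not need to know $S$.

If $k=1$, apply Lemma~\ref{lem:decode} to $\nu_0$. Otherwise let $k_1=\lfloor k/2\rfloor$. Recurse on $\nu_0,\dots,\nu_{k_1-1}$ to obtain $S_1$ and $P_{S_1}=\sum_{j=0}^{k_1}q_jX^j$. By linearity of $L$,
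\[
L(X^\ell P_{S\cup S_1})=\sum_{j=0}^{k_1}q_j\nu_{\ell+j}\qquad\text{for all }\ell\in[k-k_1].
\]
All indices $\ell+j$ are below $k$, and one polynomial product yields all these values. Recurse on them to obtain $S_2$, and return $S_1\cup S_2$ and $P_{S_1}P_{S_2}$.

To compute the sumset, first obtain $t$ and $\varepsilon$ from Lemma~\ref{lem:disc}. Then compute $L(X^\ell)$ for $\ell\in[t]$ by Lemma~\ref{lem:moments}, with $u(a_i)=\varepsilon^{im}$ and $v(b_j)=\varepsilon^j$. Call the procedure with $S=\emptyset$ and $k=t$. It returns $t$ distinct sums, which is all of $A+B$. Each of the $O(\log t)$ levels of the recursion costs $O(\M(t))$, and the leaves cost $O(t\log t)$ in total.
\end{proof}

\section{Real Constellation in Deterministic Near-Linear Time}
\begin{proof}[Proof of Theorem~\ref{thm:const}]
Compute $Q(X)=\prod_{b\in B}(X-b)^2=\sum_\ell q_\ell X^\ell$, and consider $P(X)=\sum_{a\in A}Q(X+a)$. The polynomial $Q$ is nonnegative on $\Real$ and vanishes exactly on $B$. Hence $P(s)=0$ if and only if $A+s\subseteq B$.

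Compute $p_k=\sum_{a\in A}a^k$ for $0\le k\le2|B|$ as in Lemma~\ref{lem:moments}. The coefficient of $X^j$ in $P$ is
\[
\frac1{j!}\sum_{k\ge0}(j+k)!\,q_{j+k}\cdot\frac{p_k}{k!},
\]
so one polynomial product yields $P$. Every feasible shift lies in $B-a$, for any fixed $a\in A$. We evaluate $P$ at these $|B|$ points and report the zeros. By Fact~\ref{fact:poly}, the total time is $O(\M(N)\log N)$.
\end{proof}

\appendix
\section{Convolution without Exact Roots of Unity}\label{app:fft}
\begin{proof}[Proof of Lemma~\ref{lem:fft}]
Let $L\ge4$ be the smallest power of two with $L\ge2q$, and let $\omega=e^{2\pi i/L}$. We represent complex numbers by pairs of reals. The radix-2 FFT computes the convolution by a circuit of size $O(L\log L)$ and depth $O(\log L)$ with gates $+,-,\cdot$. Its leaves are the input entries, the constants $0$ and $1/L$, and powers of $\omega$. All exact values in this circuit are bounded by some $H=L^{O(1)}2^{2\lambda}$. A gate whose arguments have error at most $E\le1$ has error at most $(2H+1)E$. It therefore suffices to know the powers of $\omega$ with error $2^{-\lambda}(2H+1)^{-O(\log L)}=2^{-T^{O(1)}}$.

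Starting from $\theta=\pi/2$, apply the half-angle formulas
\[
\cos\tfrac\theta2=\sqrt{(1+\cos\theta)/2},\qquad\sin\tfrac\theta2=\frac{\sin\theta}{2\cos(\theta/2)}
\]
$\log L-2$ times. This map is $O(1)$-Lipschitz near the quarter circle $0\le\theta\le\pi/2$, so errors grow by a total factor of $L^{O(1)}$. Each square root has its argument in $[\frac14,2]$, where $O(\log T)$ Newton steps achieve any prescribed error $2^{-T^{O(1)}}$. We thus approximate $\omega$ in time $O(\log^2T)$. Computing its powers by successive multiplication takes time $O(L)$ and increases the error by a factor of $O(L)$.
\end{proof}

\section{The Lower Bound}\label{app:lower}
We use Ben-Or's theorem~\cite{Ben83}: an algebraic computation tree that accepts a subset of $\Real^m$ with $N$ connected components has depth $\Omega(\log N-m)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=t-1$ and $A=\{0,1\}$, and let $B$ be given by a list $(x_1,\dots,x_m)$. If this list is a permutation of $(1,\dots,m)$, then $|A+B|=t$. Suppose that the algorithm takes expected time at most $\tau$ on each such input. By Markov's inequality and averaging, we can fix its random choices so that it stops within $2\tau$ steps on at least $m!/2$ permutations.

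The contents of the word cells now depend only on the outcomes of earlier comparisons of reals. So the first $2\tau$ steps unfold into an algebraic computation tree in $x_1,\dots,x_m$. Let this tree accept if the algorithm has stopped with $m+1$ output elements and, in addition, $\sum_ix_i=m(m+1)/2$. Its depth is $O(\tau+m)$.

Consider an accepted point $x$ within distance $\frac14$ of a permutation. Its coordinates are distinct, so it is a legal input and the output is correct. The equality $|\{0,1\}+B|=m+1$ forces $B$ to be an arithmetic progression with difference $1$. The condition on the sum then forces $B=\{1,\dots,m\}$, so $x$ is that permutation. Thus the accepted set has at least $m!/2$ isolated points, and Ben-Or's theorem gives $\tau=\Omega(m\log m)$.
\end{proof}

\end{document}
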